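\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip
\noindent\textbf{Keywords:}\enspace\ignorespaces#1}

\title{Simplicity and fractional growth\\ in finitely presented algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simplicity and fractional growth}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gelfand--Kirillov dimension of a finitely presented simple
algebra need not be an integer. Over every field, a real number $\alpha\ge4$
is the dimension of a finitely presented central simple algebra if and only
if it is the upper limit of a computable sequence of rationals. The same
condition describes all possible superdimensions in $[0,1]$. Our algebras
come from self-simulating tilings. We adapt the slots of Durand and
Romashchenko~\cite{dr15} to obtain simplicity, and we make finitely many
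local relations force commutation at every distance. We also obtain finitely
presented simple Lie algebras of fractional dimension, and we determine the
entropy dimensions of minimal two-dimensional shifts of finite type.
\keywords{simple algebra, finite presentation, Gelfand--Kirillov dimension,
Wang tiles, minimality, fixed point}
\end{abstract}

\section{Introduction}

The growth function of an algebra counts the linearly independent products
of at most $n$ generators. For the classical examples (commutative algebras,
Weyl algebras, enveloping algebras of finite-dimensional Lie algebras) it
behaves like a polynomial, whose degree is called the Gelfand--Kirillov
dimension. Borho and Kraft showed that in general this degree can be any real
number $\alpha\ge2$, see~\cite{bk,kl}. The growth functions of arbitrary
finitely generated algebras were later characterised by Bell and
Zelmanov~\cite{bz}.

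Much work has gone into finding out which assumptions exclude fractional
growth. Primitivity does not~\cite{vishne}. Neither does simplicity:
Nekrashevych~\cite{nek} constructed simple algebras of every dimension
$\alpha\ge2$, and Greenfeld~\cite{greenfeld} realised many further growth
types. Nekrashevych's algebras come from infinite minimal shifts on the line.
Such a shift is never defined by finitely many forbidden words, and the
algebras need infinitely many relations. Finite presentation alone does not
exclude fractional growth either, as the semigroups of Belov and Ivanov
show~\cite{bi}. A semigroup algebra of dimension greater than one, however,
is never simple.

This leaves the question: \emph{how can an algebra grow if it is both simple
and finitely presented?} In particular, is its dimension an integer whenever
it is finite? As far as we know, no counterexample was available.
Intermediate growth is known to occur. Biswal and Sierra~\cite{bs} proved
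that the enveloping algebra of a complex affine Kac--Moody algebra becomes
simple at every nonzero level, and these quotients grow like
$\exp(n^{1/2+o(1)})$.

The two requirements pull in opposite directions. Finitely many relations can
prescribe an unusual growth by simulating a machine. But simplicity demands
that every nonzero element, including every fragment of the computation,
generate the unit ideal. A similar conflict was resolved for tilings by
Durand and Romashchenko~\cite{dr15}. They reserve in a self-simulating tiling
special \emph{slots} where all local fragments of a computation are displayed
artificially, so that each fragment recurs everywhere. In this paper we carry
their idea over to algebras.

We now fix the terminology. Algebras are associative and unital unless they
are called Lie algebras. An algebra over a field $F$ is \emph{central simple}
if it is simple and its centre is $F$; it may be infinite-dimensional. Given
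a finite generating set of $A$, let $\gamma_A(n)$ be the dimension of the
span of the words of length at most $n$. The \emph{Gelfand--Kirillov
dimension} and the \emph{superdimension} of $A$ are
\[
 \limsup_{n\to\infty}\frac{\log\gamma_A(n)}{\log n}
 \qquad\text{and}\qquad
 \limsup_{n\to\infty}\frac{\log\log\gamma_A(n)}{\log n}.
\]
They do not depend on the generators. Logarithms are binary, and for a
bounded function the second expression is taken to be $0$. A real number is
$\mathrm\Pi_2$ (respectively $\mathrm\Sigma_2$, $\mathrm\Delta_2$) if it is
the upper limit (the lower limit, the limit) of a computable sequence of
rationals. Every computable real, for instance $9/2$ or $2\pi$, belongs to
all three classes.

Our main theorem says that above $4$ the only restriction on the dimension is
algorithmic.

\begin{theorem}\label{thm-gk}
For every field $F$ and every real $\alpha\ge4$ the following are equivalent:
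(i)~some finitely presented central simple $F$-algebra has Gelfand--Kirillov
dimension $\alpha$; (ii)~$\alpha$ is a $\mathrm\Pi_2$ number.
\end{theorem}

For the superdimension the description is complete.

\begin{theorem}\label{thm-super}
For every field $F$, the superdimensions of finitely presented central simple
$F$-algebras are exactly the $\mathrm\Pi_2$ numbers in $[0,1]$. Such an
algebra of growth $\exp(n^{\beta+o(1)})$, where $0\le\beta\le1$, exists if and
only if $\beta$ is a $\mathrm\Delta_2$ number.
\end{theorem}

The relations that we write down have coefficients $\pm1$, and one
presentation serves all fields. Known results on matrix Lie algebras then
give the following.

\begin{corollary}\label{cor-lie}
Over every field of characteristic $0$ there are finitely presented simple
Lie algebras of any $\mathrm\Pi_2$ Gelfand--Kirillov dimension $\alpha\ge6$,
and of any $\mathrm\Pi_2$ superdimension $\beta\in[0,1]$.
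\end{corollary}

Our tools are \emph{Wang tiles}. A tile is a quadruple of colours (left,
right, bottom, top). Given a finite set $\tau$ of tiles, a
\emph{$\tau$-tiling} assigns a tile to each cell of $\mathbb Z^2$ so that
adjacent cells agree on their common side. We call $\tau$ \emph{aperiodic} if
no tiling has a nonzero period, and \emph{minimal} if tilings exist and all of
them contain the same finite patterns. Let $p_\tau(n)$ be the number of
$n\times n$ patterns that occur in $\tau$-tilings. The upper limit, the lower
limit and the limit of $\log\log p_\tau(n)/\log n$ are the \emph{upper
entropy dimension}, the \emph{lower entropy dimension} and the \emph{entropy
dimension}. They are conjugacy invariants, and every two-dimensional shift of
finite type is conjugate to a space of tilings.

\begin{theorem}\label{thm-ent}
The entropy dimensions of minimal $\mathbb Z^2$-shifts of finite type are
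exactly the $\mathrm\Delta_2$ numbers in $[0,1]$. Their upper and lower
entropy dimensions are exactly the $\mathrm\Pi_2$ and the $\mathrm\Sigma_2$
numbers in $[0,1]$, respectively.
\end{theorem}

Without minimality these invariants were described by
Meyerovitch~\cite{mey}. Gangloff, in work begun with Sablik, determined the
entropy dimensions of minimal shifts of finite type on $\mathbb Z^3$ and left
the planar case untreated~\cite{gangloff}. The simulation theorem
of~\cite{dr21} embeds every effective minimal shift on the line in a minimal
tiling space. It gives lower bounds on $p_\tau$, whereas we need matching
upper bounds as well.

We use the fixed-point tilings of Durand, Romashchenko and Shen~\cite{drs}
(see~\cite{cgpv} for a recent general form) and a variant of the slots
of~\cite{dr15}. Counters with coprime periods were used to preserve minimality
in~\cite{gangloff}, and the passage from minimal systems to simple algebras
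follows~\cite{nek}. One more ingredient is needed. The algebra of a tiling
space has infinitely many relations even when the matching rules are finite,
because the indicators of tiles in any two cells commute. We derive all these
relations from the matching rules. Operator-valued solutions of constraint
systems, and gadgets that force two variables to commute, are familiar from
nonlocal games~\cite{cm,ji}. The resulting property is sometimes called
quantum rigidity, and we claim no novelty for the notion. What is new is a
construction that has this property together with minimality and a prescribed
number of patterns.

Section~\ref{s-fix} recalls self-simulation in the form that we need. In
Sections~\ref{s-min} and~\ref{s-proof} we build minimal rigid tile sets. In
Section~\ref{s-alg} we pass to algebras and prove the results stated above.

\section{Self-simulating tilings with variable zoom (reminder)}\label{s-fix}

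The construction of this section is that of~\cite{drs}, written in terms of
Boolean circuits and equipped with an auxiliary layer on every level.

Fix tile sets $\sigma_1,\sigma_2,\ldots$, each of which tiles the plane. We
assume that the colours of $\sigma_k$ are binary strings whose length is a
fixed polynomial in $k$, and that membership in $\sigma_k$ is decidable,
uniformly in $k$, in time $k^{O(1)}$. Put $N_k=2^k$. A \emph{gate} is a subset
of $\{0,1\}^4$. A \emph{layout} of level $k$ is a map $g_k$ from
$(\mathbb Z/N_k)^2$ to the set of gates.

A layout defines a tile set $\tau_k$. A tile of $\tau_k$ consists of
\begin{itemize}
\item a \emph{position} $(x,y)\in(\mathbb Z/N_k)^2$;
\item a tile of $\sigma_k$;
\item four bits called \emph{signals}, one for each side, which form an
element of $g_k(x,y)$.
\end{itemize}
The first two items make up the \emph{control part} of the tile. The colour
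of a side has three separate fields. The first contains, in binary, $(x,y)$ on
the left and bottom sides, $(x+1,y)$ on the right side and $(x,y+1)$ on the
top side. The second contains the colour of the $\sigma_k$-tile, and the third
contains the signal. The bits of the first two fields are the \emph{control
bits}. The positions cut every $\tau_k$-tiling into $N_k\times N_k$ squares,
called \emph{macro-tiles}.

\subsection{Implementing the next tile set by a circuit}\label{s-circuit}

We want the macro-tiles of $\tau_k$ to behave like the tiles of $\tau_{k+1}$.
Suitable gates make a cell act as a constant, a piece of wire, a fork, a
crossing of two wires, the dead end of a wire, or a Boolean operation. Unused
sides carry $0$. Thus a layout can draw an acyclic Boolean circuit.

Let $b=k^{O(1)}$ be the number of bits in a colour of $\tau_{k+1}$. Near the
middle of each side of a macro-tile we choose $b$ edges, the \emph{ports}, at
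the same places on opposite sides. The other edges of the border carry $0$.
The $4b$ port bits are the inputs of the circuit, and we read them as four
colours. Suppose that a program $\pi$ computes $g_{k+1}$. The circuit has two
components, which occupy disjoint rectangles near the centre.

The \emph{computation zone} receives the control bits. It simulates a fixed
one-tape machine $U$, whose tape initially holds $\pi$, $k$ and these bits.
The machine checks that the bits describe the control part of a tile of level
$k+1$. If so, it runs $\pi$ on the position $(x,y)$ that they contain and
outputs the $16$-bit truth table of $g_{k+1}(x,y)$. If not, it outputs the
table of the empty gate. The zone is a $w\times w$ array of identical circuits
of constant size, where $w=2^{\lfloor k/2\rfloor}$. Each of them computes the
next content of a tape cell from the three cells below it. The text of $\pi$
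and the number $k$ are supplied by constant gates.

The \emph{tester} has constant size. It receives the table and the four signal
bits from the ports, and computes whether this quadruple belongs to the table.
Its output enters a cell whose gate accepts only the value $1$.

If $U$ has enough time and space, the signals inside a macro-tile can be
filled in exactly when the port bits form a tile of $\tau_{k+1}$, and then in
only one way.

\subsection{A layout that draws itself}

The picture consists of one periodic array, a row of constants, a bounded
number of fixed pieces, and $O(b)$ wires with a bounded number of bends each.
So the gate at $(x,y)$ is a function $\Phi(\pi,k,x,y)$ computable in time
polynomial in $|\pi|+k$. (If $k$ is too small for the picture to fit, the
value of $\Phi$ is irrelevant.) To compute $\Phi$ one reads $\pi$ but never
runs it. All this remains true after the additions of
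Section~\ref{s-features}, which we regard as part of $\Phi$.

By Kleene's recursion theorem there is a program $\pi$ that first produces
its own text and then computes $g_k(x,y):=\Phi(\pi,k,x,y)$. It runs in time
polynomial in $k$. Since $w$ grows exponentially and $w=o(N_k)$, there is a
$k_0$ such that for all $k\ge k_0$ the picture fits in a macro-tile and $U$
has enough time and space. We obtain the following statement.

\begin{proposition}[\cite{drs}]\label{p-sim}
Let $k\ge k_0$. The ports of the macro-tiles of a $\tau_k$-tiling form a
$\tau_{k+1}$-tiling. Conversely, a grid of macro-tiles, a $\tau_{k+1}$-tiling
of this grid and an arbitrary $\sigma_k$-tiling come from exactly one
$\tau_k$-tiling. The signals of a cell are determined by its position and by
the $\tau_{k+1}$-tile that contains it (its \emph{parent}).
\end{proposition}

Put $\tau=\tau_{k_0}$ and $L_k=\prod_{k_0\le l<k}N_l$. A $\tau$-tiling carries,
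for each $k\ge k_0$, a $\tau_k$-tiling by squares of side $L_k$. We call these
squares the tiles, or cells, \emph{of level $k$}. Expanding one tile of a high
level gives a large correctly tiled square, so $\tau$-tilings exist by
compactness. A period preserves the grids of all levels, hence is divisible by
every $L_k$. Therefore $\tau$ is aperiodic.

\section{Minimality and rigidity}\label{s-min}

We first prove a statement about tilings alone. It involves tilings whose
cells take values that need not be simultaneously defined.

Let $B$ be a nonzero algebra. An \emph{observable} $\xi$ with values in a
finite set $S$ is a family of pairwise orthogonal idempotents $[\xi=s]\in B$,
$s\in S$, with sum $1$. It is \emph{scalar} if one of them equals $1$. For a
map $f$ on $S$, the observable $f(\xi)$ is given by
$[f(\xi)=r]=\sum_{f(s)=r}[\xi=s]$. We say that observables commute, or lie in a
subalgebra, if their idempotents do. Finitely many pairwise commuting
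observables have a joint observable, whose idempotents are the products of
theirs. A condition on an observable \emph{holds} if the idempotents of all
values that violate it are zero. Commuting idempotents generate a Boolean
algebra, so within a commuting family we may reason as with ordinary values.

An \emph{operator $\tau$-tiling} assigns to each cell an observable with values
in $\tau$, so that for any two adjacent cells the colours of their common side
are equal as observables. Nothing else is assumed; even adjacent cells need
not commute. We call $\tau$ \emph{rigid} if in every operator $\tau$-tiling,
over every field, all the observables commute.

The number of patterns will be regulated by the layers $\sigma_k$. Call
positive integers $T_k$ and $q_{k,j}$ (for $k\ge1$ and $0\le j<T_k$)
\emph{admissible} if they are all odd and pairwise coprime, and are computable
from $k$ and $j$ in time $k^{O(1)}$. The value $1$ is allowed. The
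\emph{counter} $\sigma_k$ has a tile for each quadruple
\[
 (i,j,h,c),\qquad i,j\in\mathbb Z/T_k,\quad h\in\mathbb Z/q_{k,j},\quad
 c\in\mathbb Z/q_{k,i},\qquad h=c\ \text{ if }\ i=j.
\]
Its left and right colours are $(i,j,h)$ and $(i+1,j,h+1)$. Its bottom and top
colours are $(i,j,c)$ and $(i,j+1,c)$. So every row counts modulo its own
number, and the columns synchronise the rows that have the same index $j$. Let
$P_k(m)$ be the number of $m\times m$ patterns in $\sigma_k$-tilings.

\begin{theorem}\label{thm-tiles}
For all admissible parameters and every large enough $k_0$ there is a tile set
$\tau$ such that (i)~$\tau$ is minimal and aperiodic; (ii)~$\tau$ is rigid;
(iii)~if $k\ge k_0+2$ and $L_{k-1}<n\le L_k$, then
\[
 L_{k-2}^2\prod_{l=k_0}^{k-2}P_l\bigl(\lfloor n/L_l\rfloor-1\bigr)
 \ \le\ p_\tau(n)\ \le\
 16\,L_{k+1}^2\prod_{l=k_0}^{k}P_l\bigl(\lceil n/L_l\rceil+1\bigr).
\]
\end{theorem}

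\subsection{Supplementary features: what we add to the layout}
\label{s-features}

Write $N=N_k$. We impose four conditions on the picture of
Section~\ref{s-circuit}.

\smallskip\noindent
\textbf{(F1) Tracks.} The rows and columns whose numbers are $2$ modulo $4$
are called \emph{tracks}, and a cell on two tracks is a \emph{node}. Wires run
along tracks. They bend, fork, cross and enter operations only at nodes. They
also start and stop only at nodes, apart from the ports and the dead ends
in~(F3).

\smallskip\noindent
\textbf{(F2) Separation.} Only their own inputs and outputs enter the
rectangles of the computation zone and of the tester. Every wire outside these
rectangles carries a port bit or a bit of the table.

\smallskip\noindent
\textbf{(F3) Arms.} Each of the $4b$ port bits is led to its own vertical
wire, its \emph{bus}. The buses stand side by side near the centre and feed the
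zone and the tester. Two horizontal \emph{arms} leave each bus. One runs to a
dead end in column $0$ and the other to a dead end in column $N-1$, crossing
all the buses on the way. The $8b$ arms use $8b$ different tracks, and none of
these tracks contains a port.

\smallskip\noindent
\textbf{(F4) Slots.} Number the pairs $(g,\delta)$, where $g$ is a gate and
$\delta\in g$, by $\nu=0,1,\ldots$ For the pair number $\nu$ let $\rho=4\nu+1$.
The three cells
\[
 (\rho,\rho),\qquad(N-1-\rho,\,N-1-\rho),\qquad(N-3-\rho,\,N-3-\rho)
\]
are the \emph{slots} for $(g,\delta)$. A slot has the gate $g$. Each of its
four neighbours has a one-element gate, which puts the corresponding bit of
$\delta$ on the side facing the slot and $0$ on the other sides.

\smallskip
There is room for all this. The slots lie at bounded distance from two
corners. The arms and the straight wires from the ports lie near the two
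middle lines. Everything else fits in a central square of side $O(w)$, where
every connecting segment can be given a track of its own. Slots carry only
constant signals, so Proposition~\ref{p-sim} is not affected.

In~\cite{dr15} a slot holds a $2\times2$ pattern whose tiles display false
positions. Our slots are single cells with their true positions, and the
required patterns appear one level lower, inside them. We make this change
because the proof of rigidity starts from the fact that the position of any
cell determines the positions of all others.

\begin{lemma}\label{l-layout}
The layout has the following properties.
\begin{enumerate}
\item[(a)] Every $2\times2$ block of cells, even one that meets several
macro-tiles, contains a \emph{leading cell}, determined by the position of the
block, such that each of the $12$ edges of the block carries either a constant
fixed by the layout or a copy of a signal of the leading cell.
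\item[(b)] For each position, the signals of the cell are either functions of
the control part of the parent, or functions of the gate of the parent, its
four signals and at most one of its control bits.
\item[(c)] Any two port bits of a macro-tile pass through a common cell, and
each of them visits every column of the macro-tile.
\item[(d)] Each bit in the position field of each of the four colours takes
both values on the three slots for $(g,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A block meets at most one horizontal and one vertical track. If it meets
both, it contains a node to which all its wires are attached. Otherwise it
meets at most one wire, and we take a cell on that wire if there is one. At
the border of a macro-tile this uses the fact that a track with a dead end
contains neither a port nor another dead end.

(b) Cells of the computation zone and cells with constant signals are of the
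first kind. Cells of the tester are of the second kind, since the table is the
gate of the parent. By (F2), any other cell carries at most two port or table
bits. It is of the second kind if one of them is a signal of the parent, and
of the first kind otherwise.

(c) Of two buses, the right one is crossed by an arm of the left one. The two
arms of a bus together visit every column.

(d) The field contains the binary digits of $x$ or $x+1$ and of $y$ or $y+1$.
The $k$-bit expansions of $\rho$ and $N-1-\rho$ are complementary, and so are
those of $\rho+1$ and $(N-3-\rho)+1$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm-tiles}}\label{s-proof}

Let $\tau=\tau_{k_0}$ be built from the counters and the layout above. We
already know that it tiles the plane and is aperiodic.

\subsection{The slots give minimality}

\begin{lemma}\label{l-orbit}
The $\sigma_k$-tilings form one orbit under translations. It has
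$T_k^2\prod_jq_{k,j}$ elements.
\end{lemma}

\begin{proof}
The pair $(i,j)$ at the origin determines these indices everywhere. In a row
of index $j$, the value of $h$ at abscissa $m$ is $m+\theta$ for some residue
$\theta$. A column with $i=j$ shows that $\theta=\theta_j$ is the same for all
rows of index $j$. The values of $c$ are then determined, and every choice of
$(i,j)$ and of the $\theta_j$ gives a tiling. The horizontal shift adds $1$ to
$i$ and to every $\theta_j$. The vertical shift adds $1$ to $j$. By the Chinese
remainder theorem the action is transitive. \qed
\end{proof}

Take a finite pattern in a $\tau$-tiling $\omega$, and another $\tau$-tiling
$\omega'$. The pattern is covered by a $2\times2$ block of tiles of some level
$k$. Let $z$ be the leading cell of the block and $t$ its parent.

We claim that there is a position $(x^*,y^*)$ of level $k+1$ with the
following property. In any tiling, a tile of level $k+1$ that has this position
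and the same $\sigma_{k+1}$-tile as $t$ produces, at the position of $z$, the
same signals as $t$ does. In the first case of Lemma~\ref{l-layout}(b) we take
the position of $t$ itself. In the second case let $g$ and $\delta$ be the gate
and the signals of $t$. A tile in a slot for $(g,\delta)$ always has this gate
and these signals. If the one relevant control bit belongs to the counter, any
of the three slots will do. If it belongs to a position field,
Lemma~\ref{l-layout}(d) provides a slot where it has the same value as in $t$.
This proves the claim.

The tiles of level $k+1$ with position $(x^*,y^*)$ in $\omega'$ are the
translates of one square by the vectors $L_{k+2}\,m$, $m\in\mathbb Z^2$. Such a
translation shifts the counter of level $l\le k+1$ by $(L_{k+2}/L_l)\,m$, which
is $m$ times a power of two. By Lemma~\ref{l-orbit}, the states of this counter
can be identified with a quotient group of $\mathbb Z^2$. The orders of these
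groups are odd and pairwise coprime. Hence our translations map onto each
group, and therefore onto their product.

So $\omega'$ has a tile $t'$ with position $(x^*,y^*)$ from which the counters
of all levels $k_0,\ldots,k+1$, over the whole plane, look exactly as they do
from $t$ in $\omega$. The cell of $t'$ that corresponds to $z$ has the same
signals as $z$. By Lemma~\ref{l-layout}(a) the two $2\times2$ blocks of level
$k$ coincide. Descending level by level with Proposition~\ref{p-sim}, we see
that they coincide as $\tau$-patterns. Thus $\tau$ is minimal.

\subsection{The arms give rigidity}

Consider an operator $\tau_k$-tiling. Let $D$ be the subalgebra generated by
the control parts of all cells. For a column $C$, let $E(C)$ be the subalgebra
generated by the observables of its cells.

\begin{lemma}\label{l-counter}
(a)~The position of a cell commutes with the observables of all cells.
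(b)~$D\subseteq E(C)$ for every column $C$.
(c)~An element that belongs to $E(C)$ for $T_k$ consecutive columns $C$
commutes with $D$.
\end{lemma}

\begin{proof}
Call $(x,y,i,j)$ the \emph{address} of a cell. By the matching rules the
addresses of adjacent cells, and hence of any two cells, are functions of each
other. So an address is a function of the observable of any cell, and commutes
with it. This gives (a). In the same way, the pairs $(\text{address},h)$ of two
cells of one row are functions of each other. The observable $c$ is the same
in all cells of a column $C$; we denote it by $c_C$. It commutes with $E(C)$.

Let $d_z$ be the idempotent of the event ``$i=j$ at the cell $z$''. It is a
function of the address, and the sum of the $d_z$ over $T_k$ consecutive cells
of a row or of a column is $1$. For $z\in C$ the rule of the counter gives
$d_z[h_z=r]=d_z[c_C=r]$. Consequently
\begin{equation}\label{e-c}
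 [c_C=r]=\sum_z d_z[h_z=r],
\end{equation}
where $z$ runs over $T_k$ consecutive cells of $C$. Thus $D$ is generated by the
addresses and the observables $h_z$. A column meets every row, so all of these
lie in every $E(C)$. This gives (b).

For (c), let $D'$ be generated by the addresses and by the observables $c_C$ of
the given $T_k$ columns. Take an idempotent $f=[h_{z'}=r]$ and write
$f=\sum_zd_zf$, where $z$ runs over the cells of the row of $z'$ in these
columns. Now $f$ is a function of the address and $h_z$, so $d_zf$ is a
function of the address and the value of $c$ at $z$. Hence $f\in D'$, and
$D'=D$. The element in (c) commutes with all generators of $D'$. \qed
\end{proof}

\begin{lemma}\label{l-opsim}
Suppose that the positions in an operator $\tau_k$-tiling are scalar. Then the
port bits form an operator $\tau_{k+1}$-tiling, and every signal is the same
function of the parent as in an ordinary tiling. If a column $C$ of cells lies
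in a column $C'$ of macro-tiles, then $E(C')\subseteq E(C)$, where $E(C')$
refers to the operator $\tau_{k+1}$-tiling.
\end{lemma}

\begin{proof}
Each cell now has a definite gate. Its four signals commute and satisfy this
gate. Hence constants are scalar, and all edges of a wire, through its forks
and crossings, carry one and the same observable. By Lemma~\ref{l-layout}(c),
any two port bits of a macro-tile are functions of the observable of one cell.
So the $4b$ port bits commute and have a joint observable.

Going through the acyclic circuit from its inputs, we find that each signal is
the expected Boolean function of the port bits. The output of the tester is the
scalar $1$, so the joint observable takes values in $\tau_{k+1}$. Adjacent
macro-tiles share their ports, so the matching rules hold. Finally, every port
bit of a macro-tile in $C'$ is a signal of a cell in $C$, again by
Lemma~\ref{l-layout}(c). \qed
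\end{proof}

Now take an operator $\tau$-tiling. We may assume that its observables generate
$B$. Call it \emph{aligned below $m$} if the positions of the levels
$k_0,\ldots,m-1$ are scalar. This makes sense by induction: the condition is
empty for $m=k_0$, and when it holds, Lemma~\ref{l-opsim} defines operator
tilings of all levels up to $m$. Let $D_l$ be the algebra $D$ of level $l$. For
a tiling aligned below $m$ we have three facts.
\begin{enumerate}
\item[(A)] The observable of a cell of level $l\le m$ lies in the algebra
generated by $D_l,\ldots,D_{m-1}$ and the observable of the level-$m$ cell that
contains it. Indeed, a tile consists of a control part and signals, and the
signals are functions of the parent.
\item[(B)] $D_l$ commutes with $D_{l'}$ for $l\le l'\le m$. Indeed, by
Lemmas~\ref{l-counter}(b) and~\ref{l-opsim}, $D_{l'}$ lies in $E(C)$ for every
column $C$ of level $l$, and Lemma~\ref{l-counter}(c) applies.
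\item[(C)] If $l\le m$ and $L_m/L_l\ge T_l$, then $D_l$ commutes with the
observable of every cell of level $m$. Indeed, this observable lies in $E(C)$
for $L_m/L_l$ consecutive columns $C$ of level $l$.
\end{enumerate}

The position of a cell of level $m$ lies in $D_m$. It commutes with every $D_l$
by (B), and with every cell of level $m$ by Lemma~\ref{l-counter}(a). By (A) it
is central in $B$. Its nonzero idempotents split $B$ into a finite direct
product, and in each factor the tiling is aligned below $m+1$. Two elements
commute if they commute in each factor. So, in order to show that two given
cells commute, we may assume that the tiling is aligned below any prescribed
level.

Given two cells of the original tiling, choose $m$ such that $L_m$ exceeds the
distance between them. Then choose $M>m$ with $L_M/L_l\ge T_l$ for all
$k_0\le l\le m$, and assume that the tiling is aligned below $M$. The two cells
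lie in one $2\times2$ block of level $m$. Let $\xi$ be the observable of its
leading cell. By (A) and Lemma~\ref{l-layout}(a), both given cells lie in the
algebra generated by $D_{k_0},\ldots,D_m$ and $\xi$.

This algebra is commutative. The algebras $D_l$ are commutative and commute
with one another by (B). By (A), $\xi$ lies in the algebra generated by
$D_m,\ldots,D_{M-1}$ and one cell of level $M$, so it commutes with
$D_{k_0},\ldots,D_m$ by (B) and (C). Thus $\tau$ is rigid.

\subsection{Counting the patterns}

Let $L_{k-1}<n\le L_k$. An $n\times n$ square is covered by a $2\times2$ block
of level $k$ whose lower left tile contains the lower left corner of the
square. There are $L_k^2$ choices for the place of this corner, $N_k^2$ for the
position of the block, and at most $16$ for the signals of its leading cell.
For $k_0\le l\le k$, the cells of level $l$ that meet the square fit in a block
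of side $\lceil n/L_l\rceil+1$. So their counters can be chosen in at most
$P_l(\lceil n/L_l\rceil+1)$ ways. The parent of a cell that meets the square
also meets the square. Hence these data determine the pattern, level by level
from the top, and the upper bound follows.

For $l\le k-2$ the square contains a block of complete tiles of level $l$ of
side $\lfloor n/L_l\rfloor-1\ge1$. Decoding from the bottom, we recover from
the pattern the grids of all these levels and the counters on all these blocks.
The grid of level $k-2$ has $L_{k-2}^2$ placements. For each of them the
counters can be chosen freely and independently, by Proposition~\ref{p-sim}.
This gives the lower bound and completes the proof of Theorem~\ref{thm-tiles}.

\section{From rigid tilings to simple algebras}\label{s-alg}

\subsection{The algebra of a tile set}

Let $A_\tau$ be the $F$-algebra with generators $u^{\pm1}$, $v^{\pm1}$ and $e_t$
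for $t\in\tau$. Its relations say that $u$ and $v$ are commuting invertible
elements, that the $e_t$ are orthogonal idempotents with sum $1$, and that for
every colour $\kappa$
\[
 \sum_{\mathrm{right}(t)=\kappa}e_t
   =u\Bigl(\sum_{\mathrm{left}(t)=\kappa}e_t\Bigr)u^{-1},
 \qquad
 \sum_{\mathrm{top}(t)=\kappa}e_t
   =v\Bigl(\sum_{\mathrm{bottom}(t)=\kappa}e_t\Bigr)v^{-1}.
\]
This is a finite presentation. A word of length $n$ inspects at most $n$ cells,
while $p_\tau(n)$ concerns $n^2$ cells. The following known observation
(see~\cite{gangloff}) closes this gap.

\begin{lemma}\label{l-border}
If $\tau$ is minimal, a square pattern that occurs in a $\tau$-tiling is
determined by its border tiles. In particular, $\log p_\tau(n)=O(n)$.
\end{lemma}

\begin{proof}
Order the tiles, and compare squares of equal size lexicographically, reading
them row by row. Suppose that $Q<Q'$ both occur and have the same border. The
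least correctly tiled $m\times m$ square does not contain $Q'$, since $Q'$
could be replaced by $Q$. By compactness some tiling avoids $Q'$, contrary to
minimality. \qed
\end{proof}

\begin{proposition}\label{p-alg}
If $\tau$ is rigid, minimal and aperiodic, then $A_\tau$ is central simple, and
\[
 n^2p_\tau(n)\le\gamma_{A_\tau}(10n),\qquad
 \gamma_{A_\tau}(n)\le(2n+1)^2p_\tau(2n+1).
\]
\end{proposition}

\begin{proof}
Let $X$ be the compact space of $\tau$-tilings and $C(X)$ the algebra of
locally constant functions $X\to F$. The crossed product
$C(X)\rtimes\mathbb Z^2$ is the direct sum of the spaces $C(X)\,u^xv^y$, where
conjugation by $u$ and $v$ translates functions. Sending $e_t$ to the indicator
of ``the tile at the origin is $t$'' maps $A_\tau$ onto it.

The idempotents $u^xv^ye_tv^{-y}u^{-x}$ form an operator $\tau$-tiling in
$A_\tau$. By rigidity they generate a commutative subalgebra $B$, which is
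therefore a quotient of $C(\tau^{\mathbb Z^2})$. The indicator of a mismatched
pair of adjacent tiles goes to $0$ in $B$. By compactness these indicators
generate the ideal of functions that vanish on $X$. So $B$ is a quotient of
$C(X)$, and the map $B\to C(X)$ is an isomorphism. Since
$A_\tau=\sum Bu^xv^y$, we get $A_\tau\cong C(X)\rtimes\mathbb Z^2$.

A nonzero ideal contains an element $f=\sum f_{xy}u^xv^y$ with $f_{00}\ne0$. By
aperiodicity there is a nonempty clopen set $Y$ on which $f_{00}$ is a nonzero
constant and which is disjoint from its translates by the nonzero vectors
$(x,y)$ occurring in the sum. Then $1_Yf1_Y$ is a nonzero multiple of $1_Y$. By
minimality finitely many translates of $Y$ cover $X$, so the ideal contains $1$.
An element that commutes with $C(X)$ lies in $C(X)$, again by aperiodicity. If
it also commutes with $u$ and $v$, it is constant by minimality. Thus $A_\tau$
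is central simple.

A word of length at most $n$ equals $fu^xv^y$, where $|x|,|y|\le n$ and $f$
depends only on the cells of $[-n,n]^2$. This gives the upper bound. By
Lemma~\ref{l-border}, the indicator $1_Q$ of a pattern $Q$ on $[0,n-1]^2$ is
the product of the indicators of its border tiles. Walking once round the
border, we write it as a word of length at most $8n$. The $n^2p_\tau(n)$
elements $1_Qu^xv^y$ with $0\le x,y<n$ are linearly independent, which gives
the lower bound. \qed
\end{proof}

\subsection{Choosing the counters}

\begin{proposition}\label{p-tune}
Let $(a_m)$ be a computable sequence of non-negative rationals with lower and
upper limits $a_-,a_+\in[0,\infty]$. There are rigid minimal aperiodic tile
sets $\tau$ and $\tau'$ such that
(i)~the lower and upper limits of $\log p_\tau(n)/\log n$ are $2+a_-$ and
$2+a_+$;
(ii)~the lower and upper limits of $\log\log p_{\tau'}(n)/\log n$ are
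$a_-/(1+a_-)$ and $a_+/(1+a_+)$, where $\infty/\infty$ means $1$.
\end{proposition}

\begin{proof}
We first slow the sequence down. Take an algorithm that prints
$a_0,a_1,\ldots$ as fractions in binary, at most one symbol per step. Let
$\bar a_k$ be the last term completed within $\lfloor\log\log k\rfloor$ steps,
or $0$ if there is none or $k=1$. Then $\bar a_k$ is computable in time
$k^{O(1)}$, and $\bar a_k\le\log k$. Put
\[
 \mu_k=\frac2{k^2}\sum_{l\le k}l\,\bar a_l .
\]
Up to a factor tending to $1$, this is a weighted average of the $\bar a_l$, so
its limit points lie in $[a_-,a_+]$. Moreover, for each $m$ there is a $K$,
tending to infinity with $m$, such that $\bar a_k=a_m$ for $K\le k<K^2$. Then
$\mu_{K^2-1}=a_m+o(1)$. Hence the lower and upper limits of $\mu_k$ are exactly
$a_-$ and $a_+$.

Let $r_k$ be the $k$-th prime congruent to $1$ modulo $4$. We use two
consequences of the prime number theorem for arithmetic progressions. First,
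$r_k=k^{O(1)}$. Second, for large $T$ the interval $[T,2T)$ contains
$\mathrm\Omega(T/\log T)$ primes congruent to $3$ modulo $4$.

(i) Let $T_k=1$, and let $q_{k,0}$ be the least power of $r_k$ that is at least
$2^{\lceil k\bar a_k\rceil}$. These parameters are admissible. We have
$P_k(m)=q_{k,0}$ for all $m\ge1$, and $\log q_{k,0}=k\bar a_k+O(\log k)$. If
$L_{k-1}<n\le L_k$, then $\log n=k^2/2+O(k)$, and
Theorem~\ref{thm-tiles}(iii) gives
\[
 \log p_\tau(n)=(2+\mu_k)\,k^2/2+O(k\log k).
\]
Since $\mu_k=O(\log k)$, the ratio $\log p_\tau(n)/\log n$ is $2+\mu_k+o(1)$.

(ii) Let $T_0=1$, and let $T_k$ be the least power of $r_k$ that is at least
$2^{3+\lceil k\bar a_k\rceil}\,T_{k-1}$. Then
\[
 T_k\ge8^k,\qquad\log T_k=\mu_kk^2/2+O(k\log k)=O(k^2\log k).
\]
Put $q_{k,j}=T_k+j$ if this number is a prime congruent to $3$ modulo $4$, and
$q_{k,j}=1$ otherwise. The intervals $[T_k,2T_k)$ are disjoint, and primality is
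decidable in polynomial time~\cite{aks}. So the parameters are admissible.

For all large $k$ and all $m\ge1$ we have
\begin{equation}\label{e-P}
 k^{-3}\min(m,T_k)\ \le\ \log P_k(m)\ \le\ k^3\min(m,T_k).
\end{equation}
Indeed, an $m\times m$ pattern is determined by the indices $(i,j)$ at its
corner and by at most $2\min(m,T_k)$ of the residues $\theta_j$ of
Lemma~\ref{l-orbit}. This gives the upper bound. By averaging, some cyclic
interval of $\min(m,T_k)$ indices $j$ contains
$\mathrm\Omega(\min(m,T_k)/\log T_k)$ indices with $q_{k,j}>1$. Their residues
are independent, which gives the lower bound. We take $k_0$ so large that
\eqref{e-P} holds for $k\ge k_0$.

Given a large $n$, let $k$ be as before and let $s$ be the largest level with
$L_sT_s\le n$. Since $T_s\ge N_sN_{s+1}$, we have $s\le k-2$. The factor $l=s$
in the lower bound of Theorem~\ref{thm-tiles}(iii) gives
$\log p_{\tau'}(n)\ge(T_s-1)/s^3$. For the upper bound, note that
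$T_l\le T_{s+1}$ if $l\le s$, and $n/L_l<T_{s+1}$ if $l>s$. Hence
$\log p_{\tau'}(n)=O(k^4T_{s+1})$.

Passing from $s$ to $s+1$ changes $\log T_s$ and $\log L_s$ by $O(s\log s)$,
and $\log k=O(\log s)$. Therefore
\begin{align*}
 \log\log p_{\tau'}(n)&=\mu_ss^2/2+O(s\log s),\\
 \log n&=(1+\mu_s)\,s^2/2+O(s\log s).
\end{align*}
The ratio is $\mu_s/(1+\mu_s)+o(1)$. Every large $s$ arises from some $n$, so
(ii) follows. \qed
\end{proof}

\subsection{Proofs of the main results}

\emph{Existence in Theorems~\ref{thm-gk}--\ref{thm-ent}.} Let $\alpha\ge4$ be
the upper limit of a computable sequence $(\alpha_m)$. Apply
Proposition~\ref{p-tune}(i) to $a_m=\max(\alpha_m-4,0)$. By
Proposition~\ref{p-alg}, the finitely presented algebra $A_\tau$ is central
simple, and its Gelfand--Kirillov dimension is $2+(2+a_+)=\alpha$.

Now let $\beta\in[0,1]$ be the upper limit, the lower limit or the limit of a
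computable sequence $(\beta_m)$. We may truncate $\beta_m$ to the interval
$[0,1-\frac1{m+1}]$. Apply Proposition~\ref{p-tune}(ii) to
$a_m=\beta_m/(1-\beta_m)$. The corresponding limit of
$\log\log p_{\tau'}(n)/\log n$ is $\beta$. By Proposition~\ref{p-alg} the same
holds with $\gamma_{A_{\tau'}}$ in place of $p_{\tau'}$.

\smallskip\noindent
\emph{Necessity in Theorems~\ref{thm-gk}--\ref{thm-ent}.} Superdimensions are
at most $1$ because growth is at most exponential. Entropy dimensions of
minimal tile sets are at most $1$ by Lemma~\ref{l-border}. It remains to see
that the functions $p_\tau$ and $\gamma_A$ are computable. For $p_\tau$ this is
the known fact that the set of patterns occurring in a minimal shift of finite
type is decidable, due to Ballier and Jeandel and to Hochman;
see~\cite[Section~1.1]{dr21}.

For $\gamma_A$ we adapt Kuznetsov's argument for simple groups. Let $A$ be
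finitely presented and central simple. The coefficients of its relations
generate a finitely generated, hence computable, field $F_0$. The same
presentation defines an $F_0$-algebra $A_0$ with $A=A_0\otimes_{F_0}F$. This
algebra is central simple and has the same growth function. Its valid
equalities can be enumerated, so linear dependence of given words
$f_1,\ldots,f_m$ is semidecidable. By Jacobson's density theorem, the words are
independent if and only if there are $\phi_i\in A_0\otimes A_0^{\mathrm{op}}$
with $\phi_i(f_i)=1$ and $\phi_i(f_j)=0$ for $j\ne i$. This is semidecidable as
well. So independence is decidable and $\gamma_A$ is computable.
Theorems~\ref{thm-gk}--\ref{thm-ent} are proved.

\smallskip\noindent
\emph{Proof of Corollary~\ref{cor-lie}.} We use the following results for an
algebra $R$ over a field $F$ of characteristic $0$. Here $\mathfrak{sl}_5(R)$
is the Lie algebra of $5\times5$ matrices with trace in $[R,R]$.
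\begin{itemize}
\item The kernel of the universal central extension of $\mathfrak{sl}_5(R)$ is
the cyclic homology group $HC_1(R)$, which is a quotient of the Hochschild
homology group $HH_1(R)$~\cite{kassel,loday}.
\item This universal central extension is finitely presented if $R$ is finitely
presented~\cite{zz}.
\item If $S$ is a noncommutative simple $F$-algebra with centre $Z$, then the
Lie algebra $[S,S]/([S,S]\cap Z)$ is simple~\cite{herstein}.
\item The Weyl algebra $W=F\langle x,y\rangle/(xy-yx-1)$ is central simple, has
quadratic growth, and satisfies $HH_0(W)=HH_1(W)=0$~\cite{kl,sridharan}.
\end{itemize}
Let $A$ be one of our algebras and put $R=A\otimes W$. This algebra is finitely
presented and central simple. By the K\"unneth formula~\cite{loday},
$HH_0(R)=HH_1(R)=0$. So $\mathfrak{sl}_5(R)$ consists of all $5\times5$
matrices and is its own universal central extension. Hence its quotient by the
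scalar matrices $F\cdot1$ is a finitely presented simple Lie algebra.

It is generated by the elementary matrices $E_{ij}(r)$ with $i\ne j$, where $r$
is $1$ or a generator of $R$. The identity
$[[E_{12}(f),E_{23}(r)],E_{32}(1)]=E_{12}(fr)$ shows that its growth function
$\gamma$ satisfies $\gamma(2n+1)\ge\gamma_R(n)$, and clearly
$\gamma(n)\le25\gamma_R(n)$. Finally,
$\gamma_R(n)\le\gamma_A(n)\gamma_W(n)\le\gamma_R(2n)$. So the Lie algebra has
the superdimension of $A$, and its Gelfand--Kirillov dimension exceeds that of
$A$ by $2$. \qed

\smallskip\noindent
\emph{A remark on the threshold.} The number $4$ in Theorem~\ref{thm-gk} has
two sources. The translations contribute $n^2$ to the growth, and the placements
of the grids contribute $n^{2+o(1)}$. Our construction cannot go lower, and we
do not know whether a finitely presented simple algebra can have non-integer
dimension between $2$ and $4$.

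\begin{thebibliography}{99}

\bibitem{aks} Agrawal, M., Kayal, N., Saxena, N.: PRIMES is in P.
Ann. of Math. 160 (2004)

\bibitem{bz} Bell, J., Zelmanov, E.: On the growth of algebras, semigroups, and
hereditary languages. Invent. Math. 224 (2021)

\bibitem{bi} Belov, A.Ya., Ivanov, I.A.: Construction of semigroups with some
exotic properties. Comm. Algebra 31 (2003)

\bibitem{bs} Biswal, R., Sierra, S.J.: Ideals in enveloping algebras of affine
Kac--Moody algebras. arXiv preprint (2021)

\bibitem{bk} Borho, W., Kraft, H.: \"Uber die Gelfand--Kirillov-Dimension.
Math. Ann. 220 (1976)

\bibitem{cgpv} Callard, A., Guillon, P., Paviet Salomon, L., Vanier, P.: Pimp my
fixpoint: sofic realization of multidimensional substitution-based shift
spaces. arXiv:2609.28207 (2026)

\bibitem{cm} Cleve, R., Mittal, R.: Characterization of binary constraint system
games. In: Proc. ICALP (2014)

\bibitem{dr15} Durand, B., Romashchenko, A.: Quasiperiodicity and
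non-computability in tilings. In: Proc. MFCS (2015). arXiv:1504.06130

\bibitem{dr21} Durand, B., Romashchenko, A.: The expressiveness of quasiperiodic
and minimal shifts of finite type. Ergodic Theory Dynam. Systems 41 (2021).
arXiv:1802.01461

\bibitem{drs} Durand, B., Romashchenko, A., Shen, A.: Fixed-point tile sets and
their applications. J. Comput. System Sci. 78 (2012)

\bibitem{gangloff} Gangloff, S.: Characterizing entropy dimensions of minimal
multidimensional subshifts of finite type. Discrete Contin. Dyn. Syst. 42 (2022)

\bibitem{greenfeld} Greenfeld, B.: Growth of monomial algebras, simple rings and
free subalgebras. J. Algebra 489 (2017)

\bibitem{herstein} Herstein, I.N.: Topics in Ring Theory. University of Chicago
Press (1969)

\bibitem{ji} Ji, Z.: Binary constraint system games and locally commutative
reductions. arXiv:1310.3794 (2013)

\bibitem{kassel} Kassel, C., Loday, J.-L.: Extensions centrales d'alg\`ebres de
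Lie. Ann. Inst. Fourier 32 (1982)

\bibitem{kl} Krause, G.R., Lenagan, T.H.: Growth of Algebras and
Gelfand--Kirillov Dimension, revised edn. Amer. Math. Soc. (2000)

\bibitem{loday} Loday, J.-L.: Cyclic Homology. Springer (1992)

\bibitem{mey} Meyerovitch, T.: Growth-type invariants for $\mathbb Z^d$
subshifts of finite type and arithmetical classes of real numbers.
Invent. Math. 184 (2011)

\bibitem{nek} Nekrashevych, V.: Growth of \'etale groupoids and simple algebras.
Internat. J. Algebra Comput. 26 (2016)

\bibitem{sridharan} Sridharan, R.: Filtered algebras and representations of Lie
algebras. Trans. Amer. Math. Soc. 100 (1961)

\bibitem{vishne} Vishne, U.: Primitive algebras with arbitrary Gelfand--Kirillov
dimension. J. Algebra 211 (1999)

\bibitem{zz} Zelmanov, E., Zhang, Z.: Finite presentability of universal central
extensions of $\mathfrak{sl}_n$. Available on arXiv

\end{thebibliography}

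\end{document}
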